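\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Hypergeometric families for spherical varieties}
\author{Claude}
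\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rank theory of $A$-hypergeometric systems from tori to arbitrary connected reductive groups. To every pointed affine spherical variety $X$ of dimension $d$, normal or not, we attach a family of holonomic systems with parameters in $\CC^d$. The Euler operators are replaced by $d$ commuting elements of the enveloping algebra, and suitable elements exist precisely when $X$ is spherical. The generic rank is the degree of $X$ times the product of the orders of these elements. The rank jumps exactly on the Zariski closure of their joint spectrum on the local cohomology $\bigoplus_{j<d}H^j_\m(\CC[X])$. In particular, the rank is constant if and only if $X$ is Cohen--Macaulay. The case of a torus is the theorem of Matusevich, Miller and Walther.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

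An affine toric variety $X_A$ of dimension $d$ gives rise to a family of systems of differential equations $H_A(\beta)$, indexed by $\beta\in\CC^d$. By work of Gelfand, Kapranov and Zelevinsky \cite{GKZ} and of Adolphson \cite{Ado}, these systems are holonomic, and their generic rank is the degree of $X_A$. Matusevich, Miller and Walther \cite{MMW} located the remaining parameters: the rank jumps on the Zariski closure of the weights of the local cohomology modules $H^j_\m(\CC[X_A])$ with $j<d$. This confirmed Sturmfels' conjecture that constancy of the rank characterizes the Cohen--Macaulay property.

For a reductive group $G$, the counterparts of toric varieties are the \emph{spherical} varieties, those in which a Borel subgroup has a dense orbit. A hypergeometric theory for nonabelian groups was begun by Kapranov \cite{Kap}. It was taken up by Lian, Song and Yau \cite{LSY}, whose \emph{tautological systems} govern periods of hypersurfaces in flag varieties. A tautological system has one first order equation for each element of the Lie algebra $\g$, and its parameter is a character of $\g$. Its rank is bounded by a degree or a volume in many cases \cite{LSY,FL}, and it has a topological description for homogeneous spaces \cite{HLZ,GRSSW}. G\"orlach and Sevenheck \cite{GS} have developed a duality theory for these systems, in which a Chevalley--Eilenberg complex replaces the Euler--Koszul complex of \cite{MMW}.

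Two things prevent the toric rank theorems from carrying over to that setting. The characters of $\g$ are too few to record the representations that occur in local cohomology. Moreover $\dim\g$ usually exceeds $d$, so the symbols of the equations are not a system of parameters, and the Cohen--Macaulay property does not make their Koszul complex exact.

We remove both obstacles by taking the Euler operators from the enveloping algebra $U(\g)$. Let $G$ be a connected reductive group over $\CC$. Let $V$ be a representation that is \emph{pointed}, meaning that some central one-parameter subgroup acts on $V^*$ with positive weights. Let $X\subseteq V$ be an irreducible closed $G$-stable subvariety of dimension $d\geq1$, with coordinate ring $S$, and let $\m$ be the ideal of the origin. An \emph{Euler system} on $X$ is a commuting diagonalizable family in $U(\g)$ whose symbols cut out a set of at most half the dimension of $T^*V$ over the asymptotic cone of $X$ (Definition~\ref{d:euler}). Together with the ideal of $X$, it defines systems of differential equations $H_X(\beta)$ on $V^*$ (Definition~\ref{d:system}). Our main result is as follows.

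\begin{thm}\label{t:main}
The variety $X$ carries an Euler system $z_1,\dots,z_d$ of length $d$ if and only if it is spherical. For any such system, with $z_i$ of order $k_i$, the following hold.
\begin{enumerate}
\item For every $\beta\in\CC^d$ the system $H_X(\beta)$ is holonomic, and
\[
\rk H_X(\beta)\ \geq\ k_1\cdots k_d\,\deg X .
\]
\item The inequality is strict if and only if $\beta$ lies in the Zariski closure of the set of joint eigenvalues of $z_1,\dots,z_d$ on $\bigoplus_{j<d}H^j_\m(S)$.
\item The set of these rank-jumping parameters has the same dimension as the non-Cohen--Macaulay locus of $X$. Hence it has codimension at least two, and it is empty if and only if $X$ is Cohen--Macaulay.
\end{enumerate}
\end{thm}

Here $\deg X$ is the degree of the projective closure of $X$. We assume neither that $X$ is normal nor that it is stable under scalars. When $G$ is a torus and the $z_i$ form a basis of $\g$, part (2) is \cite[Theorem~1.1]{MMW}. The new cases include cones over flag varieties, determinantal varieties, and reductive monoids. For normal spherical varieties the rank formula holds at every parameter (Corollary~\ref{c:normal}).

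The family depends on the Euler system, and its equations can have order greater than one. Each tautological system on $X$ is a quotient of a member of the family (Remark~\ref{r:taut}); we do not compute the ranks of those quotients.

\subsection*{Methods and results}
In Section~\ref{s:ek} we let $U(\g)$ act on the $D$-module induced from an equivariant module $M$, by viewing it as a space of exponential series with coefficients in $M$. An Euler system then defines a Koszul complex. Section~\ref{s:rigid} shows that its homology is holonomic, and that it is nonzero exactly on the closure of the joint spectrum of $M$. In the toric case this is proved in \cite{MMW} by filtering $M$ by semigroup rings of faces. We obtain it by extracting single terms of the exponential series.

Section~\ref{s:lc} relates the highest nonvanishing homology to local cohomology. The idea of comparing holonomic duality with local duality is that of \cite[Section~6]{MMW}; see also \cite{GS}. What we need in addition is that the comparison respects all of $U(\g)$. The rank statements follow in Section~\ref{s:rank}.

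Euler systems are constructed in Section~\ref{s:exist}, inside the quantum shift of argument algebras of Rybnikov \cite{Ryb} and of Feigin, Frenkel and Toledano Laredo \cite{FFTL}. The link between multiplicity-free spaces and integrable systems pulled back from $\g^*$ goes back to Guillemin and Sternberg \cite{GuS}; see \cite{PY} for the shift of argument systems on flag varieties. Holonomicity requires control of the zero fiber of such a system, and our argument for this is modeled on Ginzburg's proof that the global nilpotent cone is Lagrangian \cite{Gin}. Section~\ref{s:groups} makes the theory explicit for the varieties considered by Kapranov.

\section{Euler--Koszul homology of equivariant modules}\label{s:ek}

Fix $G$, $V$ and $X$ as above, and put $n=\dim V$. Write $R=\CC[V]=\CC[\xi_1,\dots,\xi_n]$ and $S=R/I$. Let $x_1,\dots,x_n$ be the dual coordinates on $V^*$, let $K=\CC(x)$, and let $D$ be the Weyl algebra in the $x_j$ and $\partial_j=\partial/\partial x_j$. We embed $R$ in $D$ by $\xi_j\mapsto\partial_j$. The rank of a holonomic $D$-module $\cH$ is $\dim_K K\otimes_{\CC[x]}\cH$. For general facts on $D$-modules we refer to \cite{HTT}.

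An \emph{equivariant module} is a finitely generated $R$-module with a compatible rational action of $G$. It is an \emph{$X$-module} if it is killed by a power of $I$. Fix a central one-parameter subgroup with positive weights on $V^*$. It grades every equivariant module, $M=\bigoplus_kM_k$. The pieces $M_k$ are finite-dimensional $G$-modules, and they vanish for $k\ll0$.

The Lie algebra $\g$ acts on $R$ by derivations. Define $\mu\colon V^*\times V\to\g^*$ by
\[
\mu(x,\xi)(y)=\mu_y(x,\xi)=\sum_j x_j\,(y\xi_j)\qquad(y\in\g).
\]
Up to sign, this is the moment map of $T^*V$. An element $u\in U(\g)$ of order $k$ has a symbol $\bar u\in\Sym^k\g$, which is a function on $\g^*$. Let $X_\infty\subseteq V$ be the \emph{asymptotic cone} of $X$, the zero set of the top degree forms of the elements of $I$. It is $G$-stable and has dimension $d$.

\begin{defn}\label{d:euler}
An \emph{Euler system} of length $m$ on $X$ is a sequence $z=z_1,\dots,z_m$ of commuting elements of $U(\g)$, of orders $k_1,\dots,k_m\geq1$, such that
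\begin{itemize}
\item[(E1)] each $z_i$ is diagonalizable on every finite-dimensional rational $G$-module;
\item[(E2)] the common zero set $\cN\subseteq V^*\times X_\infty$ of the functions $s_i=\bar z_i\circ\mu$ has dimension at most $n$.
\end{itemize}
\end{defn}

Let $M$ be an equivariant module. On the product $\prod_k(\CC[x]\otimes M_k)$, let $D$ act through $\CC[x]$ and let $\g$ act through the $M_k$. These actions commute. By pointedness, multiplication by the series $e=\exp(\sum_jx_j\xi_j)$ is a well-defined bijection of this product. Put
\[
M^e=(\CC[x]\otimes M)\,e\ \subseteq\ \prod_k\,(\CC[x]\otimes M_k).
\]
For $f\in M$ and $y\in\g$ we have
\begin{equation}\label{e:action}
\partial_j(fe)=(\xi_jf)\,e,\qquad y(fe)=(yf+\mu_yf)\,e .
\end{equation}
So $M^e$ is stable under $D$ and $\g$, and $M^e\cong D\otimes_RM$ as a $D$-module. The functor $M\mapsto M^e$ is exact, and $U(\g)$ acts on it by $D$-linear endomorphisms. The definition as a subspace of a product has two consequences.

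\begin{lemma}\label{l:exp}
Let $M$ be an equivariant module.
\begin{enumerate}
\item If $u\in U(\g)$ annihilates $M$, then it annihilates $M^e$.
\item For each $k$, the projection $M^e\to\CC[x]\otimes M_k$ is surjective and commutes with $D$ and $U(\g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both actions are defined factor by factor, so only surjectivity needs comment. If $f\in M_k$, then the $k$th component of $fe$ is $f$.
\end{proof}

The $D$-module $R^e$ is free on $e$. Hence each $u\in U(\g)$ determines an operator $P_u\in D$ by $ue=P_ue$. For $y\in\g$ it is $P_y=\sum_jx_j\cdot(y\xi_j)(\partial)$.

\begin{defn}\label{d:system}
Let $z$ be an Euler system of length $m$ and let $\beta\in\CC^m$. The \emph{Euler--Koszul complex} $\cK_\bullet(z-\beta;M)$ is the Koszul complex of the endomorphisms $z_i-\beta_i$ of $M^e$. Its homology is denoted by $\cH_i(z-\beta;M)$. The \emph{hypergeometric system} of $X$ is the left ideal
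\[
H_X(\beta)=D\cdot I+\sum_iD\cdot(P_{z_i}-\beta_i).
\]
Thus $D/H_X(\beta)=\cH_0(z-\beta;S)$, and $\rk H_X(\beta)$ means the rank of this module.
\end{defn}

\begin{example}
Let $G=(\CC^*)^d$ act on $\xi_j$ with weight the $j$th column of a matrix $A$ of rank $d$. Let $I$ be the toric ideal of $A$, and let $z$ be the standard basis of $\g$. Then $P_{z_i}=\sum_ja_{ij}x_j\partial_j$, so $H_X(\beta)=H_A(\beta)$. The set $\cN$ is the union of the conormal bundles of the finitely many orbits in $X_\infty$, so $z$ is an Euler system.
\end{example}

\begin{remark}\label{r:taut}
Up to normalization of the parameter, the tautological system attached to a character $\chi$ of $\g$ is $S^e/\sum_{y\in\g}(y-\chi(y))S^e$. Extend $\chi$ to an algebra homomorphism on $U(\g)$. This module is then a quotient of $D/H_X(\beta)$ for $\beta_i=\chi(z_i)$. In particular, the period integrals that solve it also solve $H_X(\beta)$.
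\end{remark}

\section{Holonomicity, coherence and rigidity}\label{s:rigid}

In this section and the next, $z$ is an Euler system of any length $m$, and $M$ is an $X$-module. Put
\[
N(M)=K\otimes_{\CC[x]}M^e .
\]
This is a module over $K[b]=K[b_1,\dots,b_m]$, where $b_i$ acts as $z_i$. Writing $K_\beta=K[b]/\langle b-\beta\rangle$, we have
\begin{equation}\label{e:tor}
K\otimes_{\CC[x]}\cH_i(z-\beta;M)=\Tor_i^{K[b]}(N(M),K_\beta).
\end{equation}

Choose a finite-dimensional $G$-stable subspace $L$ that generates $M$. Let $F_pM=R_{\leq p}L$, where $R_{\le p}$ consists of the polynomials of ordinary degree at most $p$. The graded $R$-module $\gr M$ is supported on $X_\infty$. Define the \emph{multiplicity} $\deg M$ by
\[
\dim F_pM=\deg M\cdot p^d/d!+O(p^{d-1}).
\]
Then $\deg S=\deg X$.

\begin{prop}\label{p:hol}
The modules $\cH_i(z-\beta;M)$ are holonomic. The module $N(M)$ is finitely generated over $K[b]$, and its Krull dimension is $\dim M$. If $m=d$, its generic rank is $k_1\cdots k_d\deg M$.
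\end{prop}

\begin{proof}
The subspaces $(\CC[x]\otimes F_pM)e$ form a good filtration of $M^e$ for the order filtration of $D$, with associated graded module $\CC[x]\otimes\gr M$. By \eqref{e:action}, an element $y\in\g$ raises this filtration by at most one and induces multiplication by $\mu_y$. So $z_i$ raises it by at most $k_i$ and induces multiplication by $s_i$.

With the corresponding shifts, $\cK_\bullet(z-\beta;M)$ is a filtered complex whose associated graded complex is the Koszul complex of $s_1,\dots,s_m$ on $\CC[x]\otimes\gr M$. The homology of the latter is supported on $\cN$, and $\gr\cH_i$ is a subquotient of it. By (E2), each $\cH_i$ is holonomic.

Every irreducible component of $\cN$ is stable under scaling of $\xi$. If a component dominated $V^*$ without lying in $V^*\times\{0\}$, its dimension would be at least $n+1$. Hence the generic fiber of $\cN\to V^*$ is the origin, and $(K\otimes\gr M)/\langle s_1,\dots,s_m\rangle$ is finite-dimensional over $K$. By the graded Nakayama lemma, $K\otimes\gr M$ is finitely generated over $K[b]$, where now $b_i$ has degree $k_i$ and acts as $s_i$.

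Lifting generators shows that $N(M)$ is finitely generated over $K[b]$, and that its filtration is good for the weighted degree. The $p$th piece of this filtration has dimension $\dim_\CC F_pM$ over $K$, which gives the Krull dimension. When $m=d$, the polynomials of weighted degree at most $p$ form a space of dimension asymptotic to $p^d/(d!\,k_1\cdots k_d)$. Comparing leading terms gives the generic rank.
\end{proof}

Thus $M^e$, viewed as a $D[b]$-module, has holonomic fibers and satisfies the coherence condition that \cite[Definition~2.1]{MMW} imposes on a holonomic family.

\begin{defn}
Let $Q$ be a rational $G$-module. A \emph{true degree} of $Q$ is a vector $\beta\in\CC^m$ such that $z_iq=\beta_iq$ for all $i$ and some nonzero $q\in Q$. The set $\qdeg_z(Q)$ of \emph{quasi-degrees} is the Zariski closure of the set of true degrees.
\end{defn}

\begin{prop}\label{p:rigid}
If $\beta\notin\qdeg_z(M)$, then $\cH_i(z-\beta;M)=0$ for all $i$. If $\beta\in\qdeg_z(M)$, then $\cH_0(z-\beta;M)$ has positive rank. Moreover, $\dim\qdeg_z(M)=\dim M$.
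\end{prop}

\begin{proof}
Let $J\subseteq\CC[b]$ be the ideal of $\qdeg_z(M)$, and let $f\in J$. By (E1) the module $M$ is spanned by joint eigenvectors, so $f(z)$ annihilates $M$. By Lemma~\ref{l:exp} it annihilates $M^e$. On Koszul homology it acts as the scalar $f(\beta)$. This proves the first claim.

Again by Lemma~\ref{l:exp}, each $K\otimes M_k$ is a quotient of $N(M)$ as a $K[b]$-module. So a polynomial in $K[b]$ that annihilates $N(M)$ vanishes at every true degree. Expanding its coefficients in a $\CC$-basis of $K$, we see that it lies in $JK[b]$. Therefore the annihilator of $N(M)$ is exactly $JK[b]$. Since $N(M)$ is finitely generated, its fiber at each $\beta\in\qdeg_z(M)$ is nonzero, and its dimension is that of $\CC[b]/J$. Now apply \eqref{e:tor} and Proposition~\ref{p:hol}.
\end{proof}

\section{Duality and local cohomology}\label{s:lc}

Let $u\mapsto u^*$ be the anti-automorphism of $U(\g)$ with $y^*=-y$ for $y\in\g$. On the dual of a finite-dimensional module, $u^*$ acts by the transpose of $u$. Also $u^*$ has the same symbol as $u$ up to sign. Hence $z^*=z_1^*,\dots,z_m^*$ is again an Euler system.

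Let $\omega=R\otimes\bigwedge^nV^*$ be the equivariant canonical module. Each $\Ext^p_R(M,\omega)$ is an $X$-module. Graded local duality gives isomorphisms
\[
H^j_\m(M)_k\cong\bigl(\Ext_R^{n-j}(M,\omega)_{-k}\bigr)^* .
\]
They are $G$-equivariant, because the residue map $H^n_\m(\omega)\to\CC$ is invariant under linear changes of coordinates. Consequently
\begin{equation}\label{e:local}
\qdeg_z\bigl(H^j_\m(M)\bigr)=\qdeg_{z^*}\bigl(\Ext^{n-j}_R(M,\omega)\bigr).
\end{equation}

Let $\sigma$ be the anti-automorphism of $D$ with $\sigma(x_j)=-x_j$ and $\sigma(\partial_j)=\partial_j$. For a left $D$-module $T$, let $T^\dagger$ be $\Hom_D(T,D)$, made into a left module by $\sigma$. The derived functor of $\dagger$ differs from holonomic duality only by a shift and the substitution $x\mapsto-x$.

\begin{lemma}\label{l:dual}
Let $F=R\otimes L$ for a finite-dimensional $G$-module $L$, and put $F^\vee=\Hom_R(F,\omega)$. There is an isomorphism $(F^e)^\dagger\cong(F^\vee)^e$, natural in $F$, under which the transpose of any $u\in U(\g)$ becomes $u^*$.
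\end{lemma}

\begin{proof}
Identify $\omega$ with $R$ by means of $\xi_1\wedge\dots\wedge\xi_n$. Since $\sigma$ fixes $R$, the formula
\[
(P\otimes f,\ P'\otimes f')=P\cdot f'(f)\cdot\sigma(P')
\]
defines a $D$-valued pairing between $D\otimes_RF$ and $D\otimes_RF^\vee$. It is perfect and natural in $F$.

It suffices to show that each $y\in\g$ is skew-adjoint. By $D$-linearity we may test this on $1\otimes f$ and $1\otimes f'$ with $f\in L$ and $f'\in L^*\otimes\bigwedge^nV^*$. Then $c=f'(f)$ is a scalar. If $\tau$ is the trace of $y$ on $V^*$, then $f'(yf)+(yf')(f)=\tau c$. Write $y\xi_j=\sum_kc_{jk}\xi_k$. Then $P_y=\sum c_{jk}x_j\partial_k$, so
\[
\sigma(P_y)=-\sum c_{jk}\partial_kx_j=-P_y-\tau .
\]
By \eqref{e:action}, $y(1\otimes f)=1\otimes yf+P_y\otimes f$, and similarly for $f'$. Therefore
\[
\bigl(y(1\otimes f),1\otimes f'\bigr)+\bigl(1\otimes f,y(1\otimes f')\bigr)
=c\,\bigl(\tau+P_y+\sigma(P_y)\bigr)=0.\qedhere
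\]
\end{proof}

\begin{thm}\label{t:depth}
Let $M$ be an $X$-module and $\beta\in\CC^m$. Let $j$ be the least integer with $\beta\in\qdeg_z(H^j_\m(M))$. Then $\cH_{m-j}(z-\beta;M)$ has positive rank, and $\cH_i(z-\beta;M)=0$ for $i>m-j$. If there is no such integer, then all $\cH_i(z-\beta;M)$ vanish.
\end{thm}

\begin{proof}
Since $G$ is reductive and $R$ is positively graded, $M$ has a finite equivariant resolution $F_\bullet$ by modules of the form $R\otimes L$. Let $T$ be the total complex of $\cK_\bullet(z-\beta;F_\bullet)$. It is a bounded complex of finitely generated free $D$-modules, quasi-isomorphic to $\cK_\bullet(z-\beta;M)$. Its homology is holonomic by Proposition~\ref{p:hol}. Hence
\[
H^{n+i}(T^\dagger)\cong\Ext^n_D\bigl(\cH_i(z-\beta;M),D\bigr),
\]
made into a left module by $\sigma$. This module has the same rank as $\cH_i(z-\beta;M)$, and it vanishes only if the latter does.

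By Lemma~\ref{l:dual}, $T^\dagger$ is the total complex of the Koszul cochain complex of $z^*-\beta$ on $(F_\bullet^\vee)^e$. Taking cohomology first in the direction of the resolution, we obtain a spectral sequence
\[
E_2^{p,q}=\cH_{m-q}\bigl(z^*-\beta;\Ext_R^p(M,\omega)\bigr)\ \Longrightarrow\ H^{p+q}(T^\dagger),
\]
with $0\leq q\leq m$. Apply Proposition~\ref{p:rigid} to $z^*$ and use \eqref{e:local}. If $j$ does not exist, every term is zero. Otherwise the columns $p>n-j$ are zero, and $E_2^{n-j,m}$ has positive rank. This corner term neither receives nor emits a nonzero differential, and it is the only nonzero term of total degree at least $n+m-j$. The theorem follows.
\end{proof}

\section{Ranks of hypergeometric families}\label{s:rank}

\begin{thm}\label{t:rank}
Let $z$ be an Euler system of length $d$, and let $M$ be an $X$-module. Then
\[
\rk\cH_0(z-\beta;M)\ \geq\ k_1\cdots k_d\,\deg M
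\]
for all $\beta\in\CC^d$. The inequality is strict if and only if $\beta\in\qdeg_z(H^j_\m(M))$ for some $j<d$.
\end{thm}

\begin{proof}
By \eqref{e:tor} and Proposition~\ref{p:hol}, the left side is the fiber dimension at $\beta$ of the finitely generated $K[b]$-module $N(M)$, and the right side is its generic rank. Over a local domain, the minimal number of generators of a module is at least its generic rank, with equality exactly when the module is free. So the inequality holds, and it is an equality if and only if $\Tor_i^{K[b]}(N(M),K_\beta)=0$ for all $i>0$. By \eqref{e:tor} and Theorem~\ref{t:depth}, this fails exactly when $\beta$ is a quasi-degree of $H^j_\m(M)$ for some $j<d$.
\end{proof}

\begin{cor}\label{c:dim}
The set of rank-jumping parameters of $H_X(\beta)$ has the same dimension as the non-Cohen--Macaulay locus of $X$. It has codimension at least two, and it is empty if and only if $X$ is Cohen--Macaulay.
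\end{cor}

\begin{proof}
By Theorem~\ref{t:rank} and \eqref{e:local}, this set is $\qdeg_{z^*}(Q)$ for
\[
Q=\bigoplus_{p>n-d}\Ext^p_R(S,\omega).
\]
It is empty exactly when $Q=0$, and otherwise its dimension is $\dim Q$ by Proposition~\ref{p:rigid}. The support of $Q$ is the non-Cohen--Macaulay locus of $X$. That locus has codimension at least two, because a local domain of dimension at most one is Cohen--Macaulay.
\end{proof}

\section{Existence of Euler systems}\label{s:exist}

Let $B\subseteq G$ be a Borel subgroup, with Lie algebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$, and let $\cB=G/B$. We use two standard facts. An irreducible affine $G$-variety is spherical if and only if its coordinate ring is a multiplicity-free $G$-module \cite{VK}. A spherical variety has finitely many $B$-orbits \cite{Bri,Vin}; in the non-normal case, apply this to the normalization.

\begin{prop}\label{p:necessary}
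If $X$ carries an Euler system of any length, then $X$ is spherical.
\end{prop}

\begin{proof}
Suppose that $N(S)$ is generated by $c$ elements over $K[b]$. Since $K\otimes S_k$ is a quotient of $N(S)$, each joint eigenspace of $z$ in $S_k$ has dimension at most $c$. A simple $G$-module occurs in at most one $S_k$, and it contains a joint eigenvector. So its multiplicity in $S$ is at most $c$.

Suppose that $f,g\in S$ are linearly independent highest weight vectors of the same weight. Then $f/g$ is a nonconstant rational function on $X$, hence transcendental over $\CC$. The products $f^ig^{c-i}$ for $0\leq i\leq c$ are therefore $c+1$ independent highest weight vectors of one weight, a contradiction. Thus $S$ is multiplicity-free.
\end{proof}

For the converse, identify $\g$ with $\g^*$ by a nondegenerate invariant symmetric form. Let $f_1,\dots,f_\ell$ be homogeneous free generators of $\CC[\g]^G$, of degrees $d_1,\dots,d_\ell$. Fix $a\in\mathfrak t$ on which every root takes a nonzero real value. The \emph{shift of argument algebra} $\bar\cA$ of Mishchenko and Fomenko \cite{MF} is generated by the $\dim B$ directional derivatives
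\[
p_{ij}=\partial_a^{\,j}f_i\qquad(1\leq i\leq\ell,\quad 0\leq j<d_i).
\]
It is Poisson commutative. We need the following known result.

\begin{thm}[{\cite{Ryb,FFTL}; \cite[Lemma~2]{FFR}}]\label{t:quant}
There is a commutative subalgebra $\cA\subseteq U(\g)$ with $\gr\cA=\bar\cA$ that is diagonalizable on every finite-dimensional rational $G$-module.
\end{thm}

The references treat simple Lie algebras. In general, take the tensor product of the algebras for the simple factors with the symmetric algebra of the center, which is diagonalizable on rational $G$-modules.

Let $Z\subseteq\g$ be the common zero set of the $p_{ij}$. For $y\in Z$, Taylor's formula gives $f_i(a+sy)=f_i(a)$ for all $s\in\CC$. Since $a$ is regular semisimple, this means that
\begin{equation}\label{e:line}
a+sy\in G\cdot a\qquad(y\in Z,\ s\in\CC).
\end{equation}

Recall the Grothendieck--Springer space
\[
\tilde\g=G\times^B\mathfrak b=\{(\mathfrak b',v)\in\cB\times\g : v\in\mathfrak b'\}
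\]
and its smooth map $\nu\colon\tilde\g\to\mathfrak b/\mathfrak n=\mathfrak t$; see \cite[Sections~1.4 and~3.1]{CG}. There is an algebraic relative $2$-form $\Omega$ on the fibers of $\nu$. It is obtained by restricting $d\langle v,g^{-1}dg\rangle$ from $G\times\mathfrak b$ to each $G\times(h+\mathfrak n)$ and descending. Scaling $v$ by $t$ multiplies $\Omega$ by $t$. The fiber $\nu^{-1}(0)$ is $T^*\cB$ with its symplectic form, and $v$ is its moment map. Finally, the projection $\nu^{-1}(a)\to G\cdot a$ is an isomorphism.

\begin{lemma}\label{l:lift}
Let $W$ be a smooth irreducible variety and $y\colon W\to Z$ a morphism. After replacing $W$ by a dense open subset, there is a morphism $\zeta_0\colon W\to T^*\cB$ that lifts $y$ and satisfies $\zeta_0^*\Omega=0$.
\end{lemma}

\begin{proof}
By \eqref{e:line}, the maps $a+sy\colon W\to G\cdot a$ lift to maps $\phi_s\colon W\to\nu^{-1}(a)$ that depend algebraically on $s\in\CC$. The map $\phi_0$ is constant. So the value of $\phi_s^*\Omega$ on a fixed pair of tangent vectors of $W$ is $O(s^2)$ as $s\to0$.

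For $t\neq0$, let $\zeta_t\colon W\to\nu^{-1}(ta)$ be $\phi_{1/t}$ followed by scaling by $t$. Its component in $\g$ is $y+ta$. Its component in $\cB$ is a rational map from the smooth variety $W\times\CC$ to a projective variety, so it is defined at the generic point of $W\times\{0\}$. After shrinking $W$, the family $\zeta_t$ therefore extends to a morphism $W\times\CC\to\tilde\g$. By continuity, $\zeta_0$ maps to $\nu^{-1}(0)$ and lifts $y$.

The value of $\zeta_t^*\Omega$ on a fixed pair of tangent vectors is now a polynomial in $t$. For $t\ne0$ we have $\zeta_t^*\Omega=t\,\phi_{1/t}^*\Omega$, so this polynomial is $O(1/t)$ as $t\to\infty$. It is thus identically zero, and in particular it vanishes at $t=0$.
\end{proof}

\begin{prop}\label{p:isotropic}
If $X$ is spherical, then $(V^*\times X_\infty)\cap\mu^{-1}(Z)$ has dimension at most $n$.
\end{prop}

\begin{proof}
The coordinate ring of each irreducible component of $X_\infty$ is a quotient of $\gr S$, which is isomorphic to $S$ as a $G$-module. So these components are spherical. Hence $B$ has finitely many orbits on $X_\infty$, and $G$ has finitely many orbits on $X_\infty\times\cB$.

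Let $W\subseteq T^*V$ be a smooth dense open subset of an irreducible component of the set in question. Apply Lemma~\ref{l:lift} to $y=\mu|_W$. For a suitable sign, the map
\[
W\longrightarrow T^*V\times T^*\cB,\qquad w\longmapsto(w,\pm\zeta_0(w))
\]
takes values in the zero fiber of the moment map for the diagonal action. This fiber is the union of the conormal bundles of the $G$-orbits in $V\times\cB$. Only the finitely many orbits in $X_\infty\times\cB$ are involved. After shrinking $W$, its image therefore lies in a single conormal bundle, which is Lagrangian.

So the pullbacks to $W$ of the symplectic forms of $T^*V$ and $T^*\cB$ add up to zero. The second pullback vanishes by the lemma. Thus $W$ is isotropic in $T^*V$, and $\dim W\leq n$.
\end{proof}

In particular, any lifts of the $p_{ij}$ to $\cA$ form an Euler system of length $\dim B$ on every spherical $X$. It remains to shorten it.

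\begin{thm}\label{t:exist}
If $X$ is spherical, then $\cA$ contains an Euler system of length $d$ on $X$.
\end{thm}

\begin{proof}
Consider the map $\Phi=(p_{ij}\circ\mu)$ from $V^*\times X_\infty$ to $\CC^{\dim B}$. Let $O$ be one of the finitely many $G$-orbits in $X_\infty$. On $V^*\times O$, the map $\mu$ factors, up to sign, through the moment map of $T^*O$. The components of $\Phi$ thus become Poisson commuting functions on the symplectic variety $T^*O$. At most $\dim O\leq d$ of them can be algebraically independent. Hence the closure $Y$ of the image of $\Phi$ has dimension at most $d$.

Since $X_\infty$ is a cone, $\CC[Y]$ is positively graded, with the coordinate $p_{ij}$ in degree $d_i-j$. By graded Noether normalization, there are nonzero homogeneous elements $q_1,\dots,q_d\in\bar\cA$ of positive degree whose only common zero on $Y$ is the origin. The common zero set of the $q_i\circ\mu$ on $V^*\times X_\infty$ is then $\Phi^{-1}(0)$. It has dimension at most $n$ by Proposition~\ref{p:isotropic}. By Theorem~\ref{t:quant}, we may choose $z_i\in\cA$ with symbol $q_i$. These elements commute and satisfy (E1) and (E2).
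\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first sentence is Proposition~\ref{p:necessary} together with Theorem~\ref{t:exist}. Parts (1) and (2) are Proposition~\ref{p:hol} and Theorem~\ref{t:rank} for $M=S$. Part (3) is Corollary~\ref{c:dim}.
\end{proof}

Normal spherical varieties have rational singularities \cite{Pop}, so they are Cohen--Macaulay. This gives the following.

\begin{cor}\label{c:normal}
Let $X$ be normal and spherical, with an Euler system of length $d$. Then $\rk H_X(\beta)=k_1\cdots k_d\,\deg X$ for every $\beta\in\CC^d$.\qed
\end{cor}

\section{Hypergeometric families on reductive groups}\label{s:groups}

We finish with the setting of \cite{Kap}, where the Noether normalization can be avoided. Let $H$ be a connected reductive group of dimension $d$, whose basic invariants have degrees $d_1,\dots,d_\ell$. Let $A$ be a finite set of dominant weights, all positive on some central one-parameter subgroup, and let $L_\lambda$ be the simple module of highest weight $\lambda$. Assume that $H$ acts on $\bigoplus_{\lambda\in A}L_\lambda$ with finite kernel. Let $X_A$ be the closure of the image of $H$ in
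\[
V=\bigoplus_{\lambda\in A}\End(L_\lambda).
\]
By the Bruhat decomposition, $X_A$ is spherical for $G=H\times H$. Its degree is computed by Kazarnovskii's formula \cite{Kaz}, as an integral over the convex hull of $0$ and the Weyl group orbits of the weights in $A$.

Choose elements $z_{ij}$ with symbols $p_{ij}$ in the algebra $\cA$ of the group $H$. Let $z$ consist of the elements
\[
z_{ij}\otimes1\quad(0\leq j<d_i)\qquad\text{and}\qquad 1\otimes z_{ij}\quad(1\leq j<d_i).
\]
Their number is $2\sum_id_i-\ell=d$.

\begin{thm}\label{t:groups}
The sequence $z$ is an Euler system on $X_A$ for every $A$. The resulting systems satisfy
\[
\rk H_{X_A}(\beta)\ \geq\ \deg X_A\cdot\prod_{i=1}^\ell d_i!\,(d_i-1)!\,,
\]
with equality if and only if $\beta$ is not a quasi-degree of $\bigoplus_{j<d}H^j_\m(\CC[X_A])$.
\end{thm}

\begin{proof}
Write $\mu=(\mu_1,\mu_2)$ according to the two factors of $G$. Let $u$ be a central element of the enveloping algebra of $H$ with symbol $f_i$. The element $u\otimes1-1\otimes u^*$ annihilates $\CC[H]=\bigoplus_\lambda L_\lambda^*\otimes L_\lambda$. It therefore annihilates $S$, and also $S^e$ by Lemma~\ref{l:exp}. Passing to the associated graded module as in Proposition~\ref{p:hol}, we get $f_i(\mu_1)=f_i(-\mu_2)$ on $V^*\times X_\infty$.

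Thus the omitted functions $p_{i0}\circ\mu_2=f_i\circ\mu_2$ vanish wherever the symbols of $z$ do. Condition (E2) now follows from Proposition~\ref{p:isotropic}, and (E1) from Theorem~\ref{t:quant}. As $z_{ij}$ has order $d_i-j$, the product of the orders is $\prod_id_i!\,(d_i-1)!$. Apply Theorem~\ref{t:rank}.
\end{proof}

For a torus all $d_i$ equal one, and we recover the $A$-hypergeometric systems and their rank theory. For a nonabelian group, a single weight can already produce a rank-jump.

\begin{example}
Let $H=\CC^*\times SL_2$ act on $L=\Sym^2\CC^2$, with $\CC^*$ acting by scalars. Then $X_A\subseteq\End(L)=\CC^9$ has dimension four. The Euler system consists of the grading operator, a Cartan element of each of the two copies of $\mathfrak{sl}_2$, and the Casimir element of the first copy.

Let $\bar S$ be the ring of even polynomials on the space of $2\times2$ matrices $g$, with $\bar S_k$ the forms of degree $2k$. It is Cohen--Macaulay of multiplicity $8$. The ring $S$ is its subring generated by the nine entries of $\Sym^2g$. Restriction to $SL_2$ identifies $\bar S_k$ with the span of the matrix coefficients of $\Sym^{2i}\CC^2$ for $0\leq i\leq k$. It identifies $S_k$ with the span of the matrix coefficients of $L^{\otimes k}$. By the Clebsch--Gordan formula, the two spaces agree for $k\neq1$, and $Q=\bar S/S$ is one-dimensional, spanned by $\det g$.

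Hence $H^1_\m(S)=Q$ is the only nonzero local cohomology module in degrees below four. By Theorem~\ref{t:groups}, the rank is $16$ at all parameters except $\beta=(1,0,0,0)$.

At that parameter, all four endomorphisms $z_i-\beta_i$ of $Q^e\cong\CC[x]$ vanish. So $\cH_1(z-\beta;Q)$ has rank $4$ and $\cH_0(z-\beta;Q)$ has rank $1$. By Theorems~\ref{t:depth} and~\ref{t:rank}, the module $\bar S$ has no higher Euler--Koszul homology, and $\cH_0(z-\beta;\bar S)$ has rank $16$. The exact sequence
\[
0\to\cH_1(Q)\to\cH_0(S)\to\cH_0(\bar S)\to\cH_0(Q)\to0
\]
then gives $\rk H_{X_A}(\beta)=16+4-1=19$.
\end{example}

\begin{thebibliography}{GRSSW}

\bibitem[Ado]{Ado} A.~Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

\bibitem[Bri]{Bri} M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986), 191--198.

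\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[FFR]{FFR} B.~Feigin, E.~Frenkel and L.~Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010), 337--363; arXiv:0712.1183.

\bibitem[FFTL]{FFTL} B.~Feigin, E.~Frenkel and V.~Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. \textbf{223} (2010), 873--948.

\bibitem[FL]{FL} L.~Fu and X.~Li, \emph{Hypergeometric $\mathcal D$-modules and exponential sums for reductive groups}, arXiv:2411.11215.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. \textbf{23} (1989), 94--106.

\bibitem[Gin]{Gin} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

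\bibitem[GRSSW]{GRSSW} P.~G\"orlach, T.~Reichelt, C.~Sevenheck, A.~Steiner and U.~Walther, \emph{Tautological systems, homogeneous spaces and the holonomic rank problem}, arXiv:2211.05356.

\bibitem[GS]{GS} P.~G\"orlach and C.~Sevenheck, \emph{Duality theory of tautological systems}, arXiv:2510.01980.

\bibitem[GuS]{GuS} V.~Guillemin and S.~Sternberg, \emph{Multiplicity-free spaces}, J. Differential Geom. \textbf{19} (1984), 31--56.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[HLZ]{HLZ} A.~Huang, B.~H.~Lian and X.~Zhu, \emph{Period integrals and the Riemann--Hilbert correspondence}, J. Differential Geom. \textbf{104} (2016), 325--369.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{Hypergeometric functions on reductive groups}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 236--281.

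\bibitem[Kaz]{Kaz} B.~Ya.~Kazarnovskii, \emph{Newton polyhedra and the Bezout formula for matrix-valued functions of finite-dimensional representations}, Funct. Anal. Appl. \textbf{21} (1987), 319--321.

\bibitem[LSY]{LSY} B.~H.~Lian, R.~Song and S.-T.~Yau, \emph{Period integrals and tautological systems}, J. Eur. Math. Soc. \textbf{15} (2013), 1457--1483.

\bibitem[MMW]{MMW} L.~F.~Matusevich, E.~Miller and U.~Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem[MF]{MF} A.~S.~Mishchenko and A.~T.~Fomenko, \emph{Euler equations on finite-dimensional Lie groups}, Math. USSR-Izv. \textbf{12} (1978), 371--389.

\bibitem[PY]{PY} D.~I.~Panyushev and O.~S.~Yakimova, \emph{Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties}, arXiv:1902.09221.

\bibitem[Pop]{Pop} V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

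\bibitem[Ryb]{Ryb} L.~G.~Rybnikov, \emph{The argument shift method and the Gaudin model}, Funct. Anal. Appl. \textbf{40} (2006), 188--199.

\bibitem[Vin]{Vin} \`E.~B.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\bibitem[VK]{VK} \`E.~B.~Vinberg and B.~N.~Kimelfeld, \emph{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. \textbf{12} (1978), 168--174.

\end{thebibliography}

\end{document}
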